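# Rigorous bound on the pseudogap near the BKT transition of a two-dimensional ultracold Fermi gas in the weak-coupling regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-particle excitations of a two-dimensional Fermi gas with a contact attraction, without any diagrammatic approximation. Numerical work in the self-consistent $T$-matrix approximation indicates that the pseudogap fades at weak coupling, whereas the non-self-consistent approximation keeps a gap of the order of the Fermi energy $\varepsilon_{\rm F}$. We settle this question for the Hamiltonian itself by proving a lower bound on the density of states around the Fermi level. At low temperatures, a pseudogap of any fixed relative depth has a width of at most order $\varepsilon_{\rm F}/\ln(k_{\rm F}a_{\rm 2D})$. The bound is uniform in the ultraviolet cutoff and holds down to zero temperature, so it applies on both sides of the BKT transition. At fixed temperature, the whole density of states converges to that of the free gas.

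## 1 Introduction

In an ultracold Fermi gas, a Feshbach resonance allows one to follow pairing from the weak-coupling BCS regime to the Bose-Einstein condensation of molecules [1]. Between these limits, pairing fluctuations may deplete the density of states (DOS) around the Fermi level even in the normal phase. This depletion is called the pseudogap.

Two-dimensional gases are well suited to its study, since the low dimensionality strengthens the fluctuations. Photoemission spectra have been measured there [2], and the Berezinskii-Kosterlitz-Thouless (BKT) transition has been reported [3].

The theoretical answer, however, depends on the approximation. The non-self-consistent $T$-matrix approximation (TMA) overestimates pairing effects at weak coupling [4]. Matsumoto, Hanai, Inotani, and Ohashi [5] traced this to a low-temperature gap that tends to $4\varepsilon_{\rm F}$. They showed numerically that the self-consistent approximation (SCTMA) instead gives a small pseudogap, which fades as the attraction is reduced. Related SCTMA studies are found in Refs. [6–8]. Neither scheme has an error estimate or describes the BKT phase.

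Controlled results cover other ground. Quantum Monte Carlo calculations have identified a pseudogap regime from thermodynamic quantities at $\ln(k_{\rm F}a_{\rm 2D})\sim1$ [9]. Constructive renormalization proves Fermi-liquid behavior in much finer detail than we obtain here, but it requires a fixed ultraviolet cutoff and stops at an exponentially small temperature, above the pairing regime [10]. For the zero-range gas, stability was proved only recently, by Goto [11]. We know of no rigorous bound on its pseudogap.

In this paper, we prove such a bound. It establishes the qualitative conclusion of Ref. [5] for the exact model, with a rate, and extends it through the BKT transition to zero temperature. The proof expresses the missing spectral weight through an equal-time correlation function, which we then determine from matching upper and lower bounds on the energy.

We set $\hbar=k_{\rm B}=1$ throughout.

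## 2 Formulation

We take a two-component Fermi gas in a periodic square of area $V$, keeping the momenta with $\varepsilon_p=p^2/2m\le\Lambda$. For a real function $v_p$, define

$$\psi_{v\sigma}(x)=V^{-1/2}\sum_p v_p\,e^{ip\cdot x}c_{p\sigma},\qquad P_v(x)=\psi_{v\downarrow}(x)\psi_{v\uparrow}(x).$$

A set used as a subscript stands for its indicator function, and no subscript means $v=1$. The Hamiltonian is

$$H=\sum_{p,\sigma}\xi_p\,c^\dagger_{p\sigma}c_{p\sigma}-U\int d^2x\,P^\dagger P,\qquad \frac1U=\frac{\rho_0}{2}\ln\frac{2\Lambda}{E_{\rm b}}. \tag{1}$$

Here $\xi_p=\varepsilon_p-\mu$, $\rho_0=m/2\pi$ is the free DOS per spin, and $E_{\rm b}=1/(ma_{\rm 2D}^2)$. This is the model of Ref. [5] with its cutoff made explicit. The zero-range limit is $\Lambda\to\infty$ at fixed $E_{\rm b}$. We write the density per spin as $n=\rho_0\varepsilon_{\rm F}$ and, for $\mu>0$, put

$$L=\ln\big(\sqrt{2m\mu}\,a_{\rm 2D}\big),\qquad \gamma=\mu/L .$$

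Let $A(p,\omega)\ge0$ be the exact spectral function of $c_{p\uparrow}$ in the Gibbs state, and let $\rho(\omega)=V^{-1}\sum_pA(p,\omega)$ be the DOS. We measure a pseudogap by averaging $\rho$ over the window $|\omega|<E$:

$$\bar\rho(E)=\frac1I\int w(\omega)\rho(\omega)\,d\omega,\qquad w(\omega)=\max\{\varphi(E)-\varphi(\omega),0\},\qquad \varphi(\omega)=2T\ln\Big(2\cosh\frac{\omega}{2T}\Big). \tag{2}$$

The weight $w$ is a triangle for $T\ll E$ and a parabola for $T\gg E$. Integration by parts and the concavity of $\tanh$ give its normalization as

$$I=\int w\,d\omega=2\int_0^E\omega\tanh\frac{\omega}{2T}\,d\omega\ \ge\ \frac23E^2\tanh\frac{E}{2T}. \tag{3}$$

For operator fields we use

$$(O,O')=V^{-1}\int d^2x\,\langle O^\dagger(x)O'(x)\rangle,\qquad \|O\|^2=(O,O).$$

The operator norm is written $\|\cdot\|_{\rm op}$. The anticommutation relations give $\|\psi_{v\sigma}(x)\|_{\rm op}^2=V^{-1}\sum_pv_p^2$, which we use repeatedly. Finally,

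$$Q=UP,\qquad \Delta_{\rm PG}=\|Q\|$$

is the exact counterpart of the pseudogap parameter of Ref. [5]. The combination $m^2\Delta_{\rm PG}^2$ is Tan's contact [8].

## 3 Pseudogap phenomena in the weak-coupling regime

**Theorem.** *There are absolute constants $C$ and $L_0$ with the following property. Let $L\ge L_0$, $\Lambda\ge4\mu$, $0<T\le\mu$, and $0<E\le\mu$. Then every limit point as $V\to\infty$ satisfies*

$$1-\frac{\bar\rho(E)}{\rho_0}\le\frac{2\gamma E+C\sqrt{\gamma E}\,(\gamma+T)}{I}, \tag{4}$$

$$|\varepsilon_{\rm F}-\mu|\le C(\gamma+T),\qquad |\Delta_{\rm PG}-\gamma|\le C(\gamma+T)/\sqrt L. \tag{5}$$

*Moreover, fix $\mu$, $T$, and a compactly supported, twice continuously differentiable function $\Phi$. Then, as $V\to\infty$ followed by $\Lambda\to\infty$,*

$$\int\Phi\rho\,d\omega=\rho_0\int_{-\mu}^\infty\Phi\,d\omega+O(L^{-1/2}). \tag{6}$$

For $E\ge\max(\gamma,T)$, Eqs. (3) and (4) give $1-\bar\rho/\rho_0\le C\sqrt{\gamma/E}$. Hence a dip of relative depth $d$ on a window $E\ge T$ requires

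$$E\le\frac{C}{d^2}\,\frac{\mu}{L}. \tag{7}$$

For $T\le\gamma\le E$, the deficit is at most $C\gamma/E$, and Eq. (7) improves to $E\le C\gamma/d$. This range contains the expected transition temperature $T_{\rm BKT}\propto\varepsilon_{\rm F}e^{-L}$ [12]. Equation (6) covers the situation examined numerically in Ref. [5], where the attraction is reduced at fixed temperature.

The results also apply at fixed density. The density is nondecreasing in $\mu$. Applying Eq. (5) at $\mu=\varepsilon_{\rm F}/2$ and $\mu=2\varepsilon_{\rm F}$ therefore places $\mu$ between these values once $T/\varepsilon_{\rm F}$ and $1/\ln(k_{\rm F}a_{\rm 2D})$ are small enough. Then $\gamma$ is comparable to $\varepsilon_{\rm F}/\ln(k_{\rm F}a_{\rm 2D})$.

We now prove the theorem. Below, $C$ denotes absolute constants that may change from line to line, as do the constants in $O(\cdot)$. We take $V$ large with all other parameters fixed, so that momentum sums are arbitrarily close to their integrals.

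### 3.1 Sum rule for the missing weight

The equation of motion is

$$[c_{p\uparrow},H]=\xi_pc_{p\uparrow}-J_p,\qquad J_p=V^{-1/2}\int d^2x\,e^{-ip\cdot x}\psi^\dagger_\downarrow Q .$$

Put $\zeta_p=\xi_p-Un$, $X_p=\langle c^\dagger_{p\uparrow}J_p\rangle$, and $n_p=\langle c^\dagger_{p\uparrow}c_{p\uparrow}\rangle$. Let $f$ be the Fermi function. Since $\{J_p,c^\dagger_{p\uparrow}\}=UN_\downarrow/V$, the Lehmann representation gives the standard moment sum rules [13], with all integrals taken over $\omega$:

$$\int A=1,\qquad \int\omega A=\zeta_p,\qquad \int fA=n_p,\qquad \int\omega fA=\xi_pn_p-X_p .$$

They imply

$$D_p\equiv\int(\omega-\zeta_p)\,[f(\zeta_p)-f(\omega)]\,A(p,\omega)\,d\omega=X_p-Un\,n_p. \tag{8}$$

Because $f$ is decreasing, the integrand is nonnegative, and $0\le D_p\le X_p$.

The function $\varphi$ is convex with $\varphi'=1-2f$. Thus $\varphi(\omega)\le\varphi(\zeta_p)+[1-2f(\omega)](\omega-\zeta_p)$, and integration against $A$ gives

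$$\int\varphi A\le\varphi(\zeta_p)+2D_p .$$

Let $W=\{p:|\zeta_p|<E\}$. We use $w\ge\varphi(E)-\varphi$ for $p\in W$, and $w\ge0$ for all other momenta. If $E\le\mu$ and $\Lambda\ge\mu+E+Un$, then $V^{-1}\sum_W[\varphi(E)-\varphi(\zeta_p)]\to\rho_0I$. We obtain

$$\bar\rho(E)\ge\rho_0-\frac{2}{I}\,V^{-1}\sum_{p\in W}X_p+o(1). \tag{9}$$

For any real $v$, the definition of $J_p$ also gives

$$V^{-1}\sum_pv_pX_p=(\psi_\downarrow\psi_{v\uparrow},Q),\qquad \|\psi_\downarrow\psi_{v\uparrow}\|^2\le n\,V^{-1}\sum_pv_p^2. \tag{10}$$

The Schwarz inequality alone bounds the sum in Eq. (9) by $\rho_0\Delta_{\rm PG}\sqrt{2E\varepsilon_{\rm F}}$. Even with $\Delta_{\rm PG}\simeq\gamma$, this would only give a width of order $\mu L^{-2/3}$. To reach $\mu/L$, we must determine the field $Q$ itself.

### 3.2 A bound on products of Fermi fields

**Lemma 1.** *Let $d_i(x)=V^{-1/2}\sum_{p\in B_i}e^{\pm ip\cdot x}d_{ip}$ for $i=1,\dots,j$, where the $d_{ip}$ annihilate distinct particle or hole modes. Let $e_p>0$, and suppose $V^{-1}\sum_{p\in B_i}e^{-\tau e_p}\le s(\tau)$ for each $i$. Then, in any state,*

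$$\|d_1\cdots d_j\|^2\le\frac j4\int_0^\infty s(\tau)^{j-1}d\tau\ \ V^{-1}\sum_{i,p}e_p\langle d^\dagger_{ip}d_{ip}\rangle. \tag{11}$$

*Proof.* Insert

$$1=\frac12\int_0^\infty d\tau\,\Big(\sum_ie_{p_i}\Big)e^{-\tau\sum_ie_{p_i}/2}$$

into the momentum sum for $d_1\cdots d_j$. This gives $j$ terms. In the $i$-th term, the $i$-th field acquires the factor $e_pe^{-\tau e_p/2}$; call this field $\alpha_{i\tau}$. Each of the others acquires $e^{-\tau e_p/2}$ and has operator norm at most $s(\tau)^{1/2}$. Anticommuting $\alpha_{i\tau}$ to the right, we find

$$\|d_1\cdots d_j\|\le\frac12\sum_i\int_0^\infty s(\tau)^{(j-1)/2}\|\alpha_{i\tau}\|\,d\tau .$$

Since $\int\|\alpha_{i\tau}\|^2d\tau=V^{-1}\sum_pe_p\langle d^\dagger_{ip}d_{ip}\rangle$, the Schwarz inequality gives Eq. (11). ∎

For $j=2$ and a set $B$ of momenta, the lemma reads

$$\|P_B\|^2\le\Pi_BK_B,\qquad \Pi_B=V^{-1}\sum_{p\in B}\frac1{2e_p},\qquad K_B=V^{-1}\sum_{p\in B,\sigma}e_p\langle c^\dagger_{p\sigma}c_{p\sigma}\rangle. \tag{12}$$

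The coefficient $\Pi_B$ is exactly the two-body pair bubble, so it cancels the cutoff dependence of $1/U$. With $e_p=\varepsilon_p+E_{\rm b}/2$, Eq. (12) reproduces the balanced case of Goto's stability bound [11], which was obtained by spin-reflection positivity. Factorizing energy denominators by a time integral is a familiar device in the theory of the dilute repulsive gas [14].

### 3.3 Upper bound on the energy

In Secs. 3.3–3.5 we choose units with $\mu=\rho_0=1$, and we write $g=\gamma=1/L$. Then

$$\frac1U=\frac1g+\frac12\ln\Lambda .$$

Let $F=\{\varepsilon_p\le1\}$ be the Fermi sea and $\bar F$ its complement. Put $\nu=|F|/V$, which tends to $1$, and $e_0=2V^{-1}\sum_F\xi_p$.

**Lemma 2.** *The lowest eigenvalue of $H/V$ is at most $e_0-g\nu^2+Cg^2$.*

*Proof.* Choose a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set $u_p=\chi(2\varepsilon_p/\Lambda)-\chi(\varepsilon_p)$ and $u_t=ue^{-t\varepsilon}$. We use a normalized trial state of coupled-cluster form [15],

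$$\Psi\propto e^S|F\rangle,\qquad S=g\int_0^\infty dt\int d^2y\,P^\dagger_{u_t}(y)P_F(y),$$

where $|F\rangle$ is the filled Fermi sea. In this proof, all expectations refer to $\Psi$.

The operator $S$ contains only creation operators of $\bar F$ and annihilation operators of $F$, which all anticommute. Therefore, for $v=u$ or $v=1_{\bar F}$,

$$\psi_{v\uparrow}(x)\Psi=Y(x)\Psi,\qquad Y(x)=[\psi_{v\uparrow}(x),S]=g\int_0^\infty dt\int d^2y\,k_t(x-y)\,\psi^\dagger_{u_t\downarrow}(y)P_F(y),$$

where $k_t(x)=V^{-1}\sum_pu_pv_pe^{-t\varepsilon_p}e^{ip\cdot x}$.

The function $u$ is a difference of two dilations of one smooth, compactly supported function, and $uv$ equals $u$ or $u^2$. The heat kernel has unit integral. Hence $\int|k_t|\,d^2x\le C$, uniformly in $t$ and $\Lambda$. We also have $\|\psi_{u_t\downarrow}\|^2_{\rm op}\le Ce^{-t}/t$ and $\|P_F\|_{\rm op}\le\nu$. It follows that $\|Y(x)\|_{\rm op}\le Cg$.

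Taking $v=1_{\bar F}$, and treating the other spin in the same way, we see that the density of particles in $\bar F$ is at most $Cg^2$. Since $S$ conserves particle number, the same bound holds for the holes in $F$.

Next, write

$$P_v\Psi=\{\psi_{v\downarrow},Y\}\Psi-Y\psi_{v\downarrow}\Psi .$$

The last term has norm $O(g^2)$. The anticommutator equals $g\int dt\int d^2y\,k_t(x-y)^2P_F(y)$. It multiplies the Fourier component $q$ of $P_F$ by

$$g\,V^{-1}\sum_p\frac{(uv)_p(uv)_{q-p}}{\varepsilon_p+\varepsilon_{q-p}}=g\Big[\frac12\ln\Lambda+O(1)\Big].$$

This estimate holds because $\varepsilon_q\le4$, while $uv$ lies between $0$ and $1$, equals $1$ for $2\le\varepsilon\le\Lambda/2$, and vanishes outside $1<\varepsilon<\Lambda$.

The part of $P$ with one field in $F$ and one in $\bar F$ has norm $O(g)$. Using Parseval's identity, we thus obtain

$$\big\|P_u-(g/U-1)P_F\big\|\le Cg,\qquad \big\|P-(g/U)P_F\big\|\le Cg. \tag{13}$$

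Let $H_{\bar F}=\sum_{\bar F,\sigma}\varepsilon_pc^\dagger_{p\sigma}c_{p\sigma}$. Then $H_{\bar F}\Psi=[H_{\bar F},S]\Psi=g\int d^2x\,P_u^\dagger P_F\Psi$. The particle number is unchanged, and the holes can only lower the kinetic energy. With Eq. (13), this gives

$$\frac{\langle H\rangle}V-e_0\le g\,(P_u,P_F)-U\|P\|^2\le\Big[g\Big(\frac gU-1\Big)-\frac{g^2}U\Big]\|P_F\|^2+Cg^2=-g\|P_F\|^2+Cg^2 .$$

Finally, introduce the hole field $h_\sigma=\psi^\dagger_{F\sigma}$. Then $P_F^\dagger P_F=(\nu-h^\dagger_\uparrow h_\uparrow)(\nu-h^\dagger_\downarrow h_\downarrow)$, so that

$$\|P_F\|^2\ge\nu^2-\nu\sum_\sigma\|h_\sigma\|^2\ge\nu^2-Cg^2 .\qquad∎$$

### 3.4 The pair field in thermal equilibrium

Divide the momenta into ${\rm lo}=\{\varepsilon_p\le3\}$ and ${\rm hi}=\{\varepsilon_p>3\}$. Let $\tilde n_{p\sigma}$ be the hole occupation for $p\in F$ and the particle occupation otherwise. Set $r_p=|\xi_p|$ on lo and $r_p=\sqrt{\varepsilon_p}$ on hi. Define

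$$\mathcal K=V^{-1}\sum_{p,\sigma}r_p\tilde n_{p\sigma},\qquad \kappa=\sqrt{\mathcal K}+g,\qquad R=Q-gP_{\rm lo}.$$

**Lemma 3.** *For small $g$ and $T\le1$, the Gibbs state satisfies*

$$\kappa\le C(g+T),\qquad \|R\|\le C\sqrt g\,(g+T). \tag{14}$$

*Proof.* We first estimate the low-momentum modes. Separating those with $|\xi_p|<\kappa$ from the rest gives

$$\mathcal N\equiv V^{-1}\sum_{{\rm lo},\sigma}\tilde n_{p\sigma}\le C\kappa+\mathcal K/\kappa\le C\kappa. \tag{15}$$

Write $\psi_{{\rm lo}\,\sigma}=a_\sigma+h^\dagger_\sigma$, where $a_\sigma$ contains the modes of lo outside $F$. For each spin,

$$\psi^\dagger_{\rm lo}\psi_{\rm lo}=\nu+a^\dagger a-h^\dagger h+a^\dagger h^\dagger+ha .$$

The operator $P^\dagger_{\rm lo}P_{\rm lo}$ is the product of this expression for the two spins. Besides $\nu^2$, the product contains three kinds of terms.

- The terms $\nu a^\dagger h^\dagger$ and $\nu ha$ vanish on integration over $x$.
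- Any term containing both a creator and an annihilator can be reordered, with no contraction, to have one at each end. Its expectation is at most $C\mathcal N$ in magnitude.
- The remaining terms are $h_\uparrow a_\uparrow h_\downarrow a_\downarrow$ and its adjoint. We apply Lemma 1 with $j=4$ and $e_p=|\xi_p|+g$. As $V\to\infty$, $\int s^3d\tau$ tends to a value below $\int_0^\infty\min(3,2/\tau)^3d\tau<\infty$. These terms are therefore bounded by $C(\mathcal K+g\mathcal N)^{1/2}\le C\kappa$.

Consequently,

$$\big|\,\|P_{\rm lo}\|^2-\nu^2\big|\le C\kappa. \tag{16}$$

On hi, we use Eq. (12) with $e_p=\xi_p-\sqrt{\varepsilon_p}$, which is positive there. This choice gives

$$\Pi_{\rm hi}\le\frac12\ln\Lambda+C=\frac1U-\frac1g+C .$$

Since $Q=UP$, the energy can be written as

$$\frac{\langle H\rangle}V=e_0+\mathcal K+K_{\rm hi}+\frac{\Delta_{\rm PG}^2}U-2\,{\rm Re}\,(P,Q).$$

Decompose $P=P_{\rm hi}+P_{\rm lo}+P'$, where $P'$ has one field in each region. Then $\|P'\|\le C\sqrt{\mathcal K}$. Equation (12) gives $2|(P_{\rm hi},Q)|\le K_{\rm hi}+\Pi_{\rm hi}\Delta^2_{\rm PG}$. All cutoff dependence now cancels, and completing the square yields

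$$\frac{\langle H\rangle}V\ge e_0+\mathcal K+\frac{\|R\|^2}g-g\|P_{\rm lo}\|^2-C\Delta^2_{\rm PG}-C\Delta_{\rm PG}\sqrt{\mathcal K}.$$

We insert Eq. (16) and $\Delta_{\rm PG}\le\|R\|+Cg$, and use $xy\le x^2/8+2y^2$. For small $g$, the result is

$$\frac{\langle H\rangle}V\ge e_0-g\nu^2+\frac34\mathcal K+\frac{\|R\|^2}{2g}-Cg^2. \tag{17}$$

By subadditivity, the entropy $\mathcal S$ is at most $\sum_{p,\sigma}\eta(\tilde n_{p\sigma})$, where $\eta(x)=-x\ln x-(1-x)\ln(1-x)$. For any $\lambda$,

$$T\eta(x)\le\lambda x+T\ln(1+e^{-\lambda/T}).$$

Choosing $\lambda=r_p/4$ gives

$$\frac{T\mathcal S}V\le\frac{\mathcal K}4+2TV^{-1}\sum_pe^{-r_p/4T}\le\frac{\mathcal K}4+CT^2. \tag{18}$$

The Gibbs state minimizes $\langle H\rangle-T\mathcal S$, so this quantity cannot exceed the lowest eigenvalue of $H$. Lemma 2, together with Eqs. (17) and (18), now gives $\mathcal K+\|R\|^2/g\le C(g^2+T^2)$. ∎

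### 3.5 Proof of the theorem

Equation (5) follows from Eqs. (14)–(16), because $n=\nu+O(\mathcal N+\mathcal K)$ and $Q=gP_{\rm lo}+R$. In particular $Un\le Cg\le1$ for large $L$. Hence $W\subset{\rm lo}$, and Eq. (9) applies.

We next insert $Q=gP_{\rm lo}+R$ into Eq. (10):

$$V^{-1}\sum_WX_p=(\psi_\downarrow\psi_{W\uparrow},R)+g\,(\psi_{{\rm hi}\downarrow}\psi_{W\uparrow},P_{\rm lo})+g\,(\psi_{{\rm lo}\downarrow}\psi_{W\uparrow},P_{\rm lo}).$$

Since $\|\psi_{W\uparrow}\|_{\rm op}\le C\sqrt E$, the first term is $O(\sqrt E\,\|R\|)$ and the second is $O(g\sqrt E\,\kappa)$.

The third term is $g$ times the averaged expectation of $\psi^\dagger_{{\rm lo}\downarrow}\psi_{{\rm lo}\downarrow}\,\psi^\dagger_{W\uparrow}\psi_{{\rm lo}\uparrow}$. The spin-down factor is bounded and has mean $\nu+O(\mathcal N)$. For the spin-up factor we use

$$\psi^\dagger_{W\uparrow}\psi_{{\rm lo}\uparrow}=\frac{|W\cap F|}V+\psi^\dagger_{W\uparrow}a_\uparrow-h^\dagger_\uparrow\psi^\dagger_{W\uparrow}.$$

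The last two terms have an annihilator on the right or a creator on the left. They therefore contribute $O(g\sqrt{E\mathcal N})$. Collecting these estimates, and using $g\le\kappa$ and Lemma 3, we find

$$V^{-1}\sum_WX_p=g\,\frac{|W\cap F|}V+O\big(\sqrt{gE}\,(g+T)\big). \tag{19}$$

Since $|W\cap F|/V\le E+o(1)$, Eqs. (9) and (19) prove Eq. (4).

For Eq. (6), let $\Phi$ be supported in $[-\Omega,\Omega]$. The constants $C'$ below may depend on $\Phi$ and $T$. There are two cases.

- Suppose $|\zeta_p|\le2\Omega$. We have $|\Phi''|\le C'|f'|$ everywhere. The first-order Taylor remainder of $\Phi$ about $\zeta_p$ is therefore at most $C'(\omega-\zeta_p)[f(\zeta_p)-f(\omega)]$ in magnitude. The linear term integrates to zero against $A$.
- Suppose $|\zeta_p|>2\Omega$. Then $\Phi(\zeta_p)=0$. On the support of $\Phi$, we have $(\omega-\zeta_p)[f(\zeta_p)-f(\omega)]\ge\frac12|\zeta_p|\,[f(\Omega)-f(2\Omega)]$.

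In both cases, Eq. (8) gives

$$\Big|\int\Phi A-\Phi(\zeta_p)\Big|\le\frac{C'X_p}{1+|\zeta_p|}.$$

We sum over $p$, using Eq. (10) with $v_p=(1+|\zeta_p|)^{-1}$. This function is square summable uniformly in $\Lambda$, so the total error is at most $C'\Delta_{\rm PG}\le C'\sqrt g$. As $\Lambda\to\infty$, $Un\to0$, and $V^{-1}\sum_p\Phi(\zeta_p)$ tends to its free value. ∎

### 3.6 Comparison with TMA

At low temperatures and weak coupling, TMA gives $\mu\to0$ and $\Delta_{\rm PG}\to2\varepsilon_{\rm F}$ [5]. Equation (5) shows that the exact values are $\mu\simeq\varepsilon_{\rm F}$ and $\Delta_{\rm PG}\simeq\varepsilon_{\rm F}/\ln(k_{\rm F}a_{\rm 2D})$, in agreement with perturbation theory [16].

A simple consequence of stability shows that TMA already fails in the crossover region. Take $e_p=\varepsilon_p+M/2$ in Eq. (12), with $M>0$ and all momenta included. As $V\to\infty$ and then $\Lambda\to\infty$, the internal energy density $e$ obeys

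$$e+Mn\ge\frac{\rho_0}2\,\Delta_{\rm PG}^2\ln\frac M{E_{\rm b}}.$$

In the ground state, the BCS variational state gives $e\le n(\varepsilon_{\rm F}-E_{\rm b})$ [17]. Choosing $M=\Delta_{\rm PG}^2/2\varepsilon_{\rm F}$, we obtain

$$M\ln(M/E_{\rm b})-M+E_{\rm b}\le\varepsilon_{\rm F}. \tag{20}$$

The zero-temperature TMA value of Ref. [5] corresponds to $M=2\varepsilon_{\rm F}+E_{\rm b}$. With $x=E_{\rm b}/\varepsilon_{\rm F}$, it violates Eq. (20) whenever $(2+x)\ln(1+2/x)>3$. This holds for $x\le1.4$, and hence for all $\ln(k_{\rm F}a_{\rm 2D})\ge0.18$. For example, at $\ln(k_{\rm F}a_{\rm 2D})=1.72$, Eq. (20) requires $\Delta_{\rm PG}<1.18\,\varepsilon_{\rm F}$, while TMA gives $2.03\,\varepsilon_{\rm F}$. This supplements the comparison with the measured contact in Ref. [8].

Physically, low-energy weight can be removed only through the correlation $X_p$ between an atom and the pair field $Q$. Lemma 3 shows that $Q$ is, to leading order, the small renormalized coupling times the pair operator of the Fermi sea. Such a field cannot open a gap of order $\varepsilon_{\rm F}$, whether or not its phase is quasi-ordered.

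## 4 Summary

We have proved that the pseudogap of the two-dimensional Fermi gas with a contact attraction disappears in the weak-coupling limit. At low temperatures, a dip of fixed relative depth is confined to an energy range of order $\varepsilon_{\rm F}/\ln(k_{\rm F}a_{\rm 2D})$, uniformly in the cutoff and on both sides of the BKT transition. At fixed temperature, the DOS converges to that of the free gas. The trend found in SCTMA is thus a property of the Hamiltonian, and the large TMA gap is an artifact of that approximation.

The theorem is an asymptotic upper bound. We have not evaluated $C$ and $L_0$, and the bound does not exclude shallow dips. The true gap is expected to be exponentially small in $\ln(k_{\rm F}a_{\rm 2D})$ [12,17], which we have not proved. Since Eq. (19) is an asymptotic equality, reaching that scale will require information beyond the first-moment sum rules used here.
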